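\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Gal}{\mathop{\rm Gal}}
\newcommand{\tors}{{\rm tors}}

\begin{document}

\title[Threefolds without quadratic twists]{Rigid Calabi-Yau threefolds without quadratic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gouv\^ea, Kiming, and Yui asked whether a rigid Calabi-Yau threefold over $\Q$
can fail to have a quadratic twist.  We show that it can.  We construct one of
level $10$, with fundamental group of order $3$, whose holomorphic $3$-form is
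fixed by every birational automorphism over $\C$.  Consequently all rigid
Calabi-Yau threefolds over $\Q$ in its complex birational class have the same
newform.  The obstruction is topological and is detected by a lens space.  We
also construct a simply connected example of level $21$, whose $3$-form is fixed
by every automorphism.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Every elliptic curve has an involution that changes the sign of its holomorphic
differential.  For this reason, once a newform of weight $2$ has been found in
the cohomology of an elliptic curve over $\Q$, all of its quadratic twists come
at no further cost: they belong to curves that are isomorphic to the first one
over $\C$.  In weight $3$ the role of elliptic curves is played by singular K3
surfaces, and Elkies and Sch\"utt \cite{es} have found such a surface over $\Q$
for every known newform with rational coefficients.  This paper is about the
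next case, in which the weight is $4$ and the varieties are threefolds.

\begin{defn}
A {\em Calabi-Yau threefold} is a smooth projective threefold $X$ with trivial
canonical bundle and $h^{1,0} = h^{2,0} = 0$.  It is {\em rigid} if
$h^{2,1} = 0$.  We write $\Omega$ for a nonzero holomorphic $3$-form on $X$.
\end{defn}

If $X$ is rigid and defined over $\Q$, then $H^3(X_{\bar\Q},\Q_\ell)$ is the
Galois representation of a newform of weight $4$ with integer coefficients
\cite{gy}, \cite{dieu}, which we call the {\em newform of $X$}.  Mazur and van
Straten have asked which newforms arise.  Since any one newform has infinitely
many quadratic twists, a first step would be to show that the threefold can
always be twisted along with the form.

\begin{defn}[{\cite[Section 2]{gky}}]\label{def:twist}
Let $X$ be a rigid Calabi-Yau threefold over $\Q$, let $d \in \Q^\times$ be a
nonsquare, and let $\tau$ generate $\Gal(\Q(\sqrt d)/\Q)$.  A {\em twist of $X$
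by $d$} is a rigid Calabi-Yau threefold $X_d$ over $\Q$ with an isomorphism
$\theta: X_d \to X$ over $\Q(\sqrt d)$ such that $\theta^\tau \circ \theta^{-1}$
is an involution of $X$ acting as $-1$ on $H^3$.
\end{defn}

Gouv\^ea, Kiming, and Yui proved that the newform of $X_d$ is the twist of that
of $X$ by the character $\chi_d$ of $\Q(\sqrt d)$.  They exhibited twists of
double octics, of the Schoen quintic, and of several other threefolds, and they
asked whether there are $X$ and $d$ for which no twist exists
\cite[Section 4.2]{gky}.  The existence of twists is again recorded as an open
question by Chmiel and Cynk \cite{cc}, and we know of no later answer.  The
difficulty, as is pointed out in \cite{gky}, is that the automorphism group of a
rigid Calabi-Yau threefold is usually unknown.  An equation may make an
involution visible, but it does little to show that there is none.

Let
$$f_{10} = q + 2q^2 - 8q^3 + 4q^4 + 5q^5 + \cdots, \qquad
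f_{21} = q - 3q^2 - 3q^3 + q^4 - 18q^5 + \cdots$$
be the newforms of weight $4$ and levels $10$ and $21$ that begin in this way.
Our first result answers the question in a form that is not affected by passing
to another birational model.

\begin{thm}\label{main10}
There is a rigid Calabi-Yau threefold $X_{10}$ over $\Q$ with newform $f_{10}$,
with $h^{1,1} = 11$, and with fundamental group $\Z/3\Z$, for which the following
statements hold.
\begin{enumerate}
\item Every birational automorphism of $X_{10}$ over $\C$ fixes $\Omega$.  In
particular, $X_{10}$ has no twist by any $d$.
\item Every rigid Calabi-Yau threefold over $\Q$ that is birational to $X_{10}$
over $\C$ has newform $f_{10}$.
\item If a rigid Calabi-Yau threefold over $\Q$ is homotopy equivalent to $X_{10}$
and has newform $f_{10} \otimes \chi_d$ for a nonsquare $d$, then
$\Q(\sqrt d) = \Q(\sqrt{-3})$.
\end{enumerate}
\end{thm}

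The definition used in \cite{gky} does not require a Calabi-Yau threefold to be
simply connected, but that of many authors does.  The answer is the same under
this stricter convention.

\begin{thm}\label{main21}
There is a simply connected rigid Calabi-Yau threefold $X_{21}$ over $\Q$ with
newform $f_{21}$ and $h^{1,1} = 24$ such that every automorphism of $X_{21}$ over
$\C$ fixes $\Omega$.  In particular, $X_{21}$ has no twist by any $d$.
\end{thm}

We prove Theorem \ref{main10} without finding the group of birational
automorphisms.  If $\pi_1(X) = \Z/3\Z$, there is a natural map
$H_3(X,\Z) \to H_3(\Z/3\Z,\Z) = \Z/3\Z$, and both automorphisms of $\Z/3\Z$ act
trivially on the target.  When this map is nonzero and kills torsion, it is a
character of order $3$ of the period lattice that every birational automorphism
must preserve.  Multiplication by $-1$ does not preserve such a character.
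The proof of Theorem \ref{main21} is different, and rests on the uniqueness of a
fibration by abelian surfaces.

Both threefolds are obtained from fibre products of elliptic surfaces.  These
were introduced by Schoen \cite{schoen}, and the two that we use, together with
their newforms, are due to Sch\"utt \cite{schutt}.  We divide them by a
translation of order $3$.  Free quotients of smooth fibre products were classified
by Bouchard and Donagi \cite{bd}, and quotients with fixed points at nodes were
studied by Davies \cite{davies}.  The map on $H_3$ is the classical homotopy
invariant of lens spaces.  A lens space also appears in Dummigan's work on a
quotient of a Hulek-Verrill threefold \cite[Sections 2--3]{dummigan}, as part of a
monodromy argument showing that a Galois representation mod $5$ is reducible.
Our Proposition \ref{eisenstein} has a conclusion of the same kind.

\section{The invariant $\mu$}\label{sec:mu}
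In this section we describe the obstruction.  The homology and fundamental group
of a variety are always those of its space of complex points, and we fix an
embedding $\bar\Q \subset \C$.

\begin{defn}\label{def:mu}
Let $M$ be a space for which $H^1(M,\F_3)$ has dimension $1$.  Choose a generator
$\alpha$, let $\beta: H^1(M,\F_3) \to H^2(M,\F_3)$ be the Bockstein map, and put
$$\kappa = \alpha \cup \beta(\alpha) \in H^3(M,\F_3).$$
Let $\mu: H_3(M,\Z) \to \F_3$ be evaluation against $\kappa$.  We say that $M$ is
{\em marked} if $\mu$ is not zero but vanishes on the torsion subgroup.
\end{defn}

The only other generator is $-\alpha$, and it gives the same $\kappa$.  Thus
$\kappa$ and $\mu$ involve no choices, and they are preserved by homotopy
equivalences.

\begin{prop}\label{obstruction}
Let $X$ be a marked rigid Calabi-Yau threefold over $\C$.  Let $\phi$ be a
birational automorphism of $X$, and write $\phi^*\Omega = \lambda\Omega$.  Then
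$\lambda^3 = 1$.
\end{prop}

\begin{proof}
Since $K_X$ is trivial, $\phi$ restricts to an isomorphism $V \to V'$ of open
subsets whose complements have dimension at most $1$ \cite[Theorem 3.52]{km}.  By
duality, the restriction $H^1(X,\F_3) \to H^1(V,\F_3)$ is an isomorphism and
$H_3(V,\Z) \to H_3(X,\Z)$ is surjective, and the same is true for $V'$.  In
particular the classes $\kappa$ of $V$ and $V'$ are the restrictions of that of $X$.
For $z \in H_3(V,\Z)$ we therefore have
\begin{equation}\label{eq:pres}
\mu(\phi_* z) = \mu(z), \qquad \int_{\phi_* z} \Omega = \lambda \int_z \Omega .
\end{equation}

Because $X$ is rigid, $\Omega$ and $\bar\Omega$ span $H^3(X,\C)$, so integration of
$\Omega$ identifies $H_3(X,\Z)/\tors$ with a lattice $L \subset \C$.  Because $X$ is
marked, $\mu$ descends to a nonzero homomorphism $L \to \F_3$.  By
(\ref{eq:pres}) and its analogue for $\phi^{-1}$, we have $\lambda L = L$ and
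$\mu(\lambda w) = \mu(w)$ for all $w \in L$.  The first statement makes $\lambda$ a
root of unity of order $1, 2, 3, 4$, or $6$.  The second shows that no power of
$\lambda$ is $-1$.
\end{proof}

The Galois group preserves $\kappa$ for the same reason that automorphisms do.

\begin{prop}\label{eisenstein}
Let $X$ be a marked rigid Calabi-Yau threefold over $\Q$ with newform
$\sum a_n q^n$.  Then $a_p \equiv 1 + p^3 \bmod 3$ for all but finitely many
primes $p$.
\end{prop}

\begin{proof}
Let $H = H^3(X_{\bar\Q},\Z_3)$, so that $H/3H \subset H^3(X_{\bar\Q},\F_3)$.  By the
universal coefficient theorem, the vanishing of $\mu$ on torsion says that $\kappa$
belongs to $H/3H$, and the nonvanishing of $\mu$ says that its image in the
two-dimensional space $(H/\tors) \otimes \F_3$ is not zero.  The Galois group sends
$\alpha$ to $\pm\alpha$ and respects the cup product and $\beta$, so it fixes $\kappa$.
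Hence for almost all $p$ the geometric Frobenius has $1$ as an eigenvalue on this
space.  Its determinant is $p^3$ and its trace is $a_p$.
\end{proof}

\section{Fibre products}\label{sec:fp}
We now construct the two threefolds.  We begin with one of Beauville's six
elliptic surfaces \cite{beauville}, the modular surface of $\Gamma_1(6)$.

\begin{defn}
Let $r: Y \to \P^1$ be the rational elliptic surface given by the pencil
$$(x+y+z)(xy+yz+zx) = t\,xyz, \qquad r = t,$$
with zero section $O = (1:-1:0)$.  Let $g$ and $\sigma$ be the automorphisms of $Y$
induced by $(x:y:z) \mapsto (y:z:x)$ and $(x:y:z) \mapsto (y:x:z)$.
\end{defn}

The surface $Y$ is obtained by blowing up the three coordinate points of $\P^2$,
and then one point on each side of the resulting hexagon.  It has four singular
fibres.  Above $\infty$ is the hexagon, of type $I_6$.  Above $1$ is the triangle
$(x+y)(y+z)(z+x) = 0$, of type $I_3$.  Above $0$ are a line and a conic, of type
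$I_2$.  Above $9$ is an irreducible cubic with a node at $(1:1:1)$, of type $I_1$.
All components of these fibres are defined over $\Q$.

Let $\omega$ be a primitive cube root of unity.  The fixed points of $g$ are
$(1:1:1)$, $(1:\omega:\omega^2)$, and $(1:\omega^2:\omega)$, which are the nodes of the
fibres above $9$ and $0$.  On a smooth fibre, then, $g$ is translation by a point
of order $3$.  The involution $\sigma$ fixes $O$ and is $-1$ on each smooth fibre.

We number the components of a fibre of type $I_m$ cyclically by $\Z/m\Z$, so that
component $0$ meets $O$.  Then $\sigma$ acts by $i \mapsto -i$.  The map $g$ fixes
both components of the $I_2$, turns the triangle by one step, and turns the
hexagon by two.  For $m = 3, 6$ we choose the direction of the numbering so that $g$
increases $i$ by $1$ modulo $3$.  For $m = 2, 6$ it preserves $i$ modulo $2$.

\begin{defn}
Let $\pi_{10}(t) = 1/t$ and $\pi_{21}(t) = t/(t-1)$; both are involutions that
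permute $\{0,1,\infty\}$.  For $N \in \{10,21\}$ let
$$W_N = \{(y_1,y_2) \in Y \times Y : r(y_2) = \pi_N(r(y_1))\},$$
fibred over $\P^1$ by $r(y_1)$.  Let $G$ be the group of order $3$ generated by
$(g,g)$, and let $\iota = (\sigma,\sigma)$, which normalizes $G$.
\end{defn}

The singular fibres of $W_N$ are listed in Table \ref{tab}.  We write $U \subset \P^1$
for the complement of the five points in the table.  The singularities of $W_N$ are
nodes, located at the points $(y_1,y_2)$ for which both $y_i$ are nodes of their
fibres.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$N$ & $t=0$ & $t=1$ & $t=\infty$ & $t=9$ & $t=\pi_N(9)$ & $\pi_N(9)$\\ \hline
$10$ & $I_2 \times I_6$ & $I_3 \times I_3$ & $I_6 \times I_2$ & $I_1 \times I_0$ & $I_0 \times I_1$ & $1/9$\\ \hline
$21$ & $I_2 \times I_2$ & $I_3 \times I_6$ & $I_6 \times I_3$ & $I_1 \times I_0$ & $I_0 \times I_1$ & $9/8$\\ \hline
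\end{tabular}
\smallskip
\caption{The singular fibres of $W_N$.}\label{tab}
\end{table}

\begin{thm}[{Sch\"utt \cite[Sections 3 and 6]{schutt}}]\label{schutt}
The threefold $W_N$ has a projective small resolution over $\Q$ which is a rigid
Calabi-Yau threefold with newform $f_N$.  Its Euler characteristic is $66$ for
$N = 10$ and $80$ for $N = 21$.
\end{thm}

The parameter in \cite{schutt} is our $1-t$, and the resolutions of $W_{10}$ and
$W_{21}$ are there called $\hat W^3$ and $\hat W^2$.  In order to take a quotient
we must choose the resolution with some care.

\begin{prop}\label{resolution}
There is a projective small resolution $Z_N \to W_N$ over $\Q$ to which $G$ and
$\iota$ lift.
\end{prop}

\begin{proof}
Consider a fibre $I_m \times I_n$ above $0$, $1$, or $\infty$, with components
$C_{ij}$ indexed by $\Z/m\Z \times \Z/n\Z$.  By Table \ref{tab}, the integer
$k = \gcd(m,n)$ is $2$ or $3$.  Let $D$ be the union, over the three fibres, of the
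$C_{ij}$ with $i \equiv j \bmod k$.  It is defined over $\Q$, and our description of
the action on components shows that it is stable under $G$ and $\iota$.  Let $Z_N$ be
the blowup of $W_N$ along $D$.  This changes nothing away from the nodes.

A node lies on four components $C_{ij}, C_{i+1,j}, C_{i,j+1}, C_{i+1,j+1}$.  In local
coordinates it is $x_0x_1 = u_0u_1$, and the component $C_{i+a,j+b}$ is the plane
$x_a = u_b = 0$.  As $k$ is $2$ or $3$, the divisor $D$ contains either exactly one of
the four planes, or exactly two opposite ones.  After relabelling, its ideal is
$$(x_0,u_0) \qquad \text{or} \qquad (x_0u_1,\ x_0x_1,\ x_1u_0).$$
Put $s = u_0/x_0 = x_1/u_1$.  The blowups of these ideals are the closures of the graphs
of $(1:s)$ and $(1:s:s^2)$, and each of them is a small resolution of the node.
\end{proof}

To compare the cohomology of different models we use a standard consequence of
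Deligne's theory of weights \cite[3.2.17]{hodge2}, \cite[8.2.8]{hodge3}.

\begin{lemma}\label{weights}
Let $V$ be a dense open subset of a smooth projective threefold $Z$, and suppose that
every surface in $Z \setminus V$ is rational.  Then restriction identifies $H^3(Z,\Q)$
with the part of weight $3$ of $H^3(V,\Q)$.
\end{lemma}

\begin{proof}
The image of the restriction map is the part of weight $3$.  The kernel is spanned by
the Gysin images of $H^1(\tilde S,\Q)$, where $\tilde S$ runs over resolutions of the
surfaces in $Z \setminus V$, and these groups are zero.
\end{proof}

If $Z$ and $V$ are defined over $\Q$, then the corresponding map on $\ell$-adic cohomology
is Galois equivariant.  Taking $V$ to be the smooth locus of $W_N$, we see that Theorem
\ref{schutt} holds for the resolution $Z_N$.

\begin{lemma}\label{sc}
The threefold $Z_N$ is simply connected, and $G$ acts trivially on $H^3(Z_N,\Q)$.
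\end{lemma}

\begin{proof}
The part of $Z_N$ above $U$ is a bundle with fibre a product $E_1 \times E_2$ of elliptic
curves, and it has the section $(O,O)$.  Its fundamental group surjects onto
$\pi_1(Z_N)$, and is generated by loops in the section, in $E_1 \times \{O\}$, and in
$\{O\} \times E_2$.  All these loops lie in the surfaces $y_2 \in O$ and $y_1 \in O$,
which miss the nodes and are isomorphic to the simply connected surface $Y$.  This
proves the first statement.  Since $G$ acts on the smooth fibres by translations, it
fixes $\Omega$, and the second statement follows by rigidity.
\end{proof}

A fixed point of $G$ on $W_N$ has both $r(y_1)$ and $r(y_2)$ in $\{0,9\}$.  Thus $G$ acts
freely on $W_{10}$ and on $Z_{10}$, while on $W_{21}$ it fixes exactly the four nodes of
the fibre $I_2 \times I_2$.

\begin{defn}
Let $X_{10} = Z_{10}/G$.  Let $X_{21}$ be the blowup of $Z_{21}/G$ along its reduced
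singular locus.  In both cases let $f: X_N \to \P^1$ be the induced fibration, and let
$X_N^\circ = f^{-1}(U)$.
\end{defn}

\begin{prop}\label{basic}
Each $X_N$ is a rigid Calabi-Yau threefold over $\Q$ with newform $f_N$.  For $N = 10$ we
have $\pi_1 = \Z/3\Z$ and $h^{1,1} = 11$, and for $N = 21$ we have $\pi_1 = 1$ and
$h^{1,1} = 24$.
\end{prop}

\begin{proof}
For $N = 10$ this follows from Lemma \ref{sc}, because the action is free and the Euler
characteristic of $X_{10}$ is $66/3 = 2 \cdot 11$.

Let $N = 21$.  The fixed locus of $G$ on $Z_{21}$ lies in four exceptional lines, each of
which is fixed pointwise or has two fixed points.  It is therefore nonempty and has Euler
characteristic $8$.  Since $G$ fixes $\Omega$, the quotient has a singularity of type
$\frac13(1,1,1)$ at each isolated fixed point, and a transverse $A_2$ singularity along
each fixed line.  In both cases one blowup gives a crepant resolution.  The exceptional
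divisor is a plane in the first case, and a pair of ruled surfaces over $\P^1$ in the
second.  So $X_{21}$ is smooth and projective with trivial canonical bundle, and
$h^{1,0} = h^{2,0} = 0$ because it is dominated by $Z_{21}$.

Let $V \subset Z_{21}$ be the locus where $G$ acts freely.  Applying Lemma \ref{weights} to
$V \subset Z_{21}$ and to $V/G \subset X_{21}$ gives
$H^3(X_{21}) \cong H^3(Z_{21})^G = H^3(Z_{21})$, compatibly with the Galois action.  Hence
$X_{21}$ is rigid with newform $f_{21}$.  Above each fixed point is a plane or a chain of
two lines, of Euler characteristic $3$ in either case, so that of $X_{21}$ is
$(80-8)/3 + 3 \cdot 8 = 2 \cdot 24$.

Finally, $V$ is simply connected, so $G = \pi_1(V/G)$ surjects onto $\pi_1(X_{21})$.  A
generator of $G$ is represented by a loop in a small neighbourhood of a singular point of
$Z_{21}/G$.  The inverse image of this neighbourhood in $X_{21}$ retracts onto a plane or a
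chain of two lines, and so the loop is trivial in $X_{21}$.
\end{proof}

For $t \in U$ the fibre of $f$ is the abelian surface
$$A_t = (E_1 \times E_2)/\langle (a_1,a_2) \rangle,$$
where $E_1, E_2$ are the fibres of $Y$ above $t$ and $\pi_N(t)$, and $a_i \in E_i$ is the
point of order $3$ by which $g$ translates.

\begin{remark}
The birational involution $(\sigma,1)$ of $Z_N$ changes the sign of $\Omega$.  It does not
normalize $G$, and so it does not descend to $X_N$.  The rest of the paper shows that
nothing takes its place.
\end{remark}

\section{The modular form of weight $4$ and level $10$}\label{sec:10}
Throughout this section $X = X_{10}$.  As $\pi_1(X) = G$, the map $\mu$ is defined, and our
goal is the following.

\begin{thm}\label{marked}
The threefold $X$ is marked.
\end{thm}

We first find a cycle on which $\mu$ is not zero.

\begin{prop}\label{lens}
There is a $3$-sphere $\Sigma \subset Z_{10}$ that is stable under $G$, and
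$\mu([\Sigma/G]) \ne 0$.
\end{prop}

\begin{proof}
Choose a smooth embedded arc $\gamma: [0,1] \to \P^1$ from $9$ to $1/9$ whose interior lies in
$U$.  Choose also a K\"ahler metric on $Y$ invariant under $g$, and use the orthogonal
complements of the fibres to define parallel transport.

Let $\Delta_1 \subset Y$ be the Lefschetz thimble of the node $(1:1:1)$ above the arc $\gamma$,
that is, the set of points above $\gamma$ that are transported into the node.  Let $\Delta_2$
be the thimble of the same node above the arc $\pi_{10} \circ \gamma$, which ends at $9$.  Both are
stable under $g$, since $g$ preserves $r$, the metric, and the node.  We may identify them with
closed unit discs in such a way that $w_1 \in \Delta_1$ lies above $\gamma(|w_1|^2)$ and
$w_2 \in \Delta_2$ lies above $\pi_{10}(\gamma(1-|w_2|^2))$.  Then
$$\Sigma = (\Delta_1 \times \Delta_2) \cap W_{10} = \{|w_1|^2 + |w_2|^2 = 1\}$$
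is a $3$-sphere stable under $G$.  It avoids the nodes of $W_{10}$, which lie above $0, 1, \infty$,
so we may regard it as a subset of $Z_{10}$.

The action of $G$ on $\Sigma$ is free, and it preserves orientation because $G$ has odd order.
Thus $\Sigma/G$ is a closed orientable $3$-manifold with $\pi_2 = 0$, and its inclusion in $X$
is an isomorphism on $\pi_1$.  A classifying space for $G$ can be built from $\Sigma/G$ by
attaching cells of dimension at least $4$, so $H^3(G,\F_3) \to H^3(\Sigma/G,\F_3)$ is injective.
The group $H^3(G,\F_3)$ is generated by $\alpha \cup \beta(\alpha)$
\cite[Section 3.E]{hatcher}.  Hence $\kappa$ restricts to a nonzero class on $\Sigma/G$, and it is
nonzero on the fundamental class.
\end{proof}

It remains to show that $\mu$ kills torsion.  We do not need to determine the torsion in
$H_3(X,\Z)$: it is enough to know how $\iota$ acts on it.  This will come from a calculation of
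monodromy.

\begin{defn}
For $i = 1, 2$ and $t \in U$, consider the kernel of the projection
$A_t \to E_i/\langle a_i \rangle$.  Let $\Theta_i \subset X$ be the closure of the union of these
curves.  It is a divisor stable under $\iota$.
\end{defn}

\begin{prop}\label{monodromy}
Let $A$ be a fibre of $X^\circ \to U$.  The subspace of $H^2(A,\F_3)$ fixed by $\pi_1(U)$ is spanned
by the restrictions of the classes of $\Theta_1$ and $\Theta_2$.
\end{prop}

\begin{proof}
Let $\Lambda_i = H_1(E_i,\Z)$, and identify $E_i[3]$ with $\frac13\Lambda_i/\Lambda_i$.  We recall two
facts about a fibre of type $I_m$.  After a path to it has been chosen, the monodromy around it is
$$v \mapsto v + m \langle v,\nu \rangle \nu,$$
where $\nu$ is the primitive vanishing class and $\langle \, , \rangle$ is the suitably oriented
intersection form.  Further, a section of order $3$ meets the identity component if and only if it is
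$\pm\nu/3$.

Choose paths from the base point to $9$, $1/9$, and $1$, and let $T_1, T_2, T_3$ be the corresponding
monodromies.  Then $T_i$, for $i = 1, 2$, comes from a fibre $I_1$ on the $i$th factor and a smooth
fibre on the other.  Let $\delta_i \in \Lambda_i$ be its vanishing class.  An $I_1$ has only one
component, so we may choose the sign of $\delta_i$ so that $a_i = \delta_i/3$.

The monodromy $T_3$ comes from a fibre $I_3$ on both factors, with vanishing classes
$\nu_i \in \Lambda_i$.  Since $g$ permutes the three components, $a_i$ does not meet the identity
component.  Hence $\delta_i$ and $\nu_i$ are independent mod $3$, and we may choose the sign of $\nu_i$
so that $\langle \delta_i,\nu_i \rangle \equiv 1 \bmod 3$.

We have
$$\Lambda = H_1(A,\Z) = (\Lambda_1 \oplus \Lambda_2) + \Z e, \qquad e = (\delta_1+\delta_2)/3.$$
The classes $e, \delta_1, \nu_1, \nu_2$ are a basis of $\Lambda/3\Lambda$, in which $\delta_2 = -\delta_1$.
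Each $T_j$ moves only one of these basis vectors:
$$T_1\nu_1 = \nu_1 - \delta_1, \qquad T_2\nu_2 = \nu_2 + \delta_1, \qquad T_3 e = e + \nu_1 + \nu_2.$$
It follows that in $\bigwedge^2(\Lambda/3\Lambda) = H_2(A,\F_3)$ we have
$$\begin{aligned}
(T_1-1)(e \wedge \nu_1) &= -e \wedge \delta_1, & \quad (T_1-1)(\nu_1 \wedge \nu_2) &= -\delta_1 \wedge \nu_2,\\
(T_2-1)(\nu_1 \wedge \nu_2) &= -\delta_1 \wedge \nu_1, & \quad (T_3-1)(e \wedge \nu_2) &= \nu_1 \wedge \nu_2.
\end{aligned}$$
An invariant class in $H^2(A,\F_3)$ vanishes on these four elements, so it is determined by its values
on $e \wedge \nu_1$ and $e \wedge \nu_2$.

The restriction of $[\Theta_i]$ is the pullback of the class of a point on $E_i/\langle a_i \rangle$.
The first homology of this curve is $\Lambda_i + \Z\delta_i/3$.  The images of $e$ and $\nu_i$ are a
basis of its reduction mod $3$, while $\nu_{3-i}$ maps to zero.  So $[\Theta_i]$ is nonzero on
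$e \wedge \nu_i$ and zero on $e \wedge \nu_{3-i}$, which proves the proposition.
\end{proof}

\begin{prop}\label{lift}
Every class in $H^2(X,\F_3)$ that is fixed by $\iota$ is the reduction of an integral class.
\end{prop}

\begin{proof}
Let $c$ be such a class.  Its restriction to $A$ is invariant under monodromy, so by Proposition
\ref{monodromy} we may subtract a combination of $[\Theta_1]$ and $[\Theta_2]$ and assume that this
restriction is zero.  The class $c$ is still fixed by $\iota$.

Since $U$ has the homotopy type of a graph, the Leray spectral sequence gives an exact sequence
$$0 \to H^1(U,R^1f_*\F_3) \to H^2(X^\circ,\F_3) \to H^0(U,R^2f_*\F_3) \to 0.$$
The restriction of $c$ to $X^\circ$ lies in the first term.  But $\iota$ is the identity on $U$ and
$-1$ on the fibres, so it acts on this term by $-1$.  Therefore $c$ vanishes on $X^\circ$.  The kernel
of restriction to $X^\circ$ is spanned by the classes of the components of the singular fibres, and
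these are reductions of integral classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{marked}]
Suppose that $b \in H^3(X,\Z)$ satisfies $3b = 0$ and $\iota^*b = b$.  Then $b$ is the image of some
$c \in H^2(X,\F_3)$ under the integral Bockstein map.  Replacing $c$ by $(c+\iota^*c)/2$, we may take
$c$ to be fixed by $\iota$, and then $b = 0$ by Proposition \ref{lift}.

Thus the involution $\iota$ acts as $-1$ on the $3$-primary torsion of $H^3(X,\Z)$.  It preserves
orientation, so by Poincar\'e duality it also acts as $-1$ on the $3$-primary torsion of $H_3(X,\Z)$.
For $z$ in this group we get $\mu(z) = \mu(\iota_*z) = -\mu(z)$, whence $\mu(z) = 0$.  Torsion of order
prime to $3$ is killed by any homomorphism to $\F_3$.  Finally, $\mu \ne 0$ by Proposition \ref{lens}.
\end{proof}

\section{Excluding twists}\label{sec:twists}
We now complete the proof of Theorem \ref{main10}.  The invariants of $X_{10}$ were found in
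Proposition \ref{basic}, so only the three numbered statements remain.

If $\psi: X' \dashrightarrow X$ is a birational map of rigid Calabi-Yau threefolds, the closure of its
graph defines a map $\psi^*: H^3(X) \to H^3(X')$, both in Betti and in $\ell$-adic cohomology.  It is a
morphism of Hodge structures, and on $H^{3,0}$ it is the pullback of forms.  By rigidity it is an
isomorphism, and it is determined by $\psi^*\Omega$.

\begin{proof}[Proof of (1)]
Let $\phi$ be a birational automorphism of $X_{10}$ over $\C$, with $\phi^*\Omega = \lambda\Omega$.  By
Theorem \ref{marked} and Proposition \ref{obstruction} we have $\lambda^3 = 1$.  Suppose that
$\lambda \ne 1$.  Then $\phi^*$ has distinct eigenvalues $\lambda, \bar\lambda$ on $H^3$.  As $\phi$ is
defined over a finitely generated field, $\phi^*$ commutes with the action of an open subgroup of
$\Gal(\bar\Q/\Q)$ on $H^3(X_{10,\bar\Q},\Q_\ell)$.  That subgroup therefore acts through an abelian
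quotient.

By a theorem of Ribet \cite[(4.4), (4.5)]{ribet}, a newform of weight at least $2$ with this property is
equal to its twist by a nontrivial quadratic character.  This is impossible for $f_{10}$: its level is
squarefree, so the level of such a twist is divisible by the square of the conductor of the character.
Hence $\lambda = 1$.  In particular, no involution acts as $-1$ on $H^3$, and there is no twist in the
sense of Definition \ref{def:twist}.
\end{proof}

\begin{proof}[Proof of (2)]
Let $X'$ be a rigid Calabi-Yau threefold over $\Q$ that is birational to $X_{10}$ over $\C$.  By
specialization there is a birational map $\psi: X' \dashrightarrow X_{10}$ over $\bar\Q$.  For
$\tau \in \Gal(\bar\Q/\Q)$ we have $\psi^\tau = \phi \circ \psi$, where $\phi$ is a birational automorphism
of $X_{10}$.  By (1), the maps $\psi^\tau$ and $\psi$ pull $\Omega$ back to the same form, so
$(\psi^\tau)^* = \psi^*$.  On $\ell$-adic cohomology $(\psi^\tau)^*$ is the conjugate of $\psi^*$ by $\tau$.
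Thus $\psi^*$ is an isomorphism of Galois representations, and the newforms agree.
\end{proof}

\begin{proof}[Proof of (3)]
A threefold homotopy equivalent to $X_{10}$ is marked.  If its newform is $f_{10} \otimes \chi_d$, then
Proposition \ref{eisenstein}, applied to both threefolds, gives
$$\chi_d(p)(1+p^3) \equiv 1+p^3 \bmod 3$$
for almost all $p$.  So $\chi_d(p) = 1$ for almost all $p \equiv 1 \bmod 3$, and by the Chebotarev density
theorem $\Q(\sqrt d) \subseteq \Q(\sqrt{-3})$.
\end{proof}

\begin{remark}
The congruence of Proposition \ref{eisenstein} agrees with the table in \cite[Section 6.3]{schutt}.
For $p = 7, 13, 31$ the coefficients of $f_{10}$ are $-4, -58, 152$, which are all $2 \bmod 3$, and for
$p = 11, 17, 29, 41$ they are $12, 66, -90, -438$, which are all $0 \bmod 3$.
\end{remark}

\begin{remark}
Theorem \ref{main10} does not prevent the twists of $f_{10}$ from belonging to rigid Calabi-Yau threefolds
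unrelated to $X_{10}$, and so it does not answer the question of Mazur and van Straten.  It does show that
one cannot always pass from a newform to its twists within a birational class, or even within a homotopy
type.
\end{remark}

\section{The modular form of level $21$}\label{sec:21}
In this final section we prove Theorem \ref{main21}.  We write $X = X_{21}$ and $\pi = \pi_{21}$.  The
invariant $\mu$ is no longer available, since $X$ is simply connected.  Instead we show that every
automorphism respects the fibration $f$.  The next lemma is close to the work of Oguiso and Sakurai
\cite{os} on maximal $c_2$-contractions, but it has a short direct proof.

\begin{lemma}\label{unique}
For every automorphism $\phi$ of $X$ over $\C$ there is an automorphism $h$ of $\P^1$ with
$f \circ \phi = h \circ f$.
\end{lemma}

\begin{proof}
Let $f' = f \circ \phi$.  The condition that $f'$ be constant on $A_t$ is numerical, so it holds for all
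$t \in U$ or for none.  In the first case $f' = h \circ f$ for some $h$, and $h$ has degree $1$ because the
fibres of $f'$ are connected.  We must exclude the second case.

Consider any nonconstant morphism from an abelian surface to a curve.  A component of a smooth fibre has
self-intersection $0$, so by adjunction it is a translate of an elliptic subgroup $B$.  The morphism is then
constant on all translates of $B$, and every component of every fibre is one of them.

Let $B_t \subset A_t$ be the elliptic curve obtained in this way from $f'|_{A_t}$.  Fix a fibre $A'$ of $f'$
above a point of $U$.  It is an abelian surface that meets every $A_t$, so $f|_{A'}$ is nonconstant and
gives an elliptic curve $B' \subset A'$.  A component of $A' \cap A_t$ is isomorphic both to $B_t$ and to
$B'$.  It follows that, for every $t \in U$, one of the fibres of $Y$ above $t$ and $\pi(t)$ is isogenous to
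the fixed curve $B'$.  But an isogeny class is countable and the $j$-invariant of $Y$ is not constant, so
this holds for only countably many $t$.
\end{proof}

\begin{lemma}\label{base}
The automorphism $h$ is either the identity or $\pi$.
\end{lemma}

\begin{proof}
For $t \in \P^1$ let $T$ be the local monodromy around $t$ on the rational first homology of a nearby fibre
of $f$.  The rank of $T-1$ is preserved by $h$.  By Table \ref{tab} it is $2$ on $\{0,1,\infty\}$, it is $1$ on
$\{9,9/8\}$, and it is $0$ elsewhere.  The six automorphisms that permute $\{0,1,\infty\}$ send $9$ to the six
distinct points
$$9, \quad 9/8, \quad -8, \quad -1/8, \quad 1/9, \quad 8/9.$$
Only the first two are allowed, and they come from the identity and $\pi$.
\end{proof}

The second possibility is realized, at least on $X^\circ$, by exchanging the factors.  The map
$(y_1,y_2) \mapsto (y_2,y_1)$ preserves $W_{21}$ and commutes with $G$, so it induces an automorphism $s$ of
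$X^\circ$ that covers $\pi$.

\begin{lemma}\label{swap}
We have $s^*\Omega = \Omega$.
\end{lemma}

\begin{proof}
As $s$ is birational on $X$, it multiplies $\Omega$ by a constant, which is the determinant of its
differential at any fixed point.  The point $2 \in U$ is fixed by $\pi$, and $s$ fixes the image of $(y,y)$
for any $y \in Y$ above $2$.  At this point $s$ exchanges the two tangent directions along the fibre, with
determinant $-1$, and acts on the tangent line of the base by $\pi'(2) = -1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main21}]
In view of Proposition \ref{basic}, we need only show that an automorphism $\phi$ of $X$ fixes $\Omega$.  By
the last three lemmas, after composing with $s$ if necessary, it is enough to treat an automorphism $\phi$ of
$X^\circ$ that preserves each fibre of $f$.

The two families $E_1, E_2$ have nonconstant $j$-invariants.  They do not become isogenous over any finite
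extension of $\C(t)$, because at $t = 9$ one has multiplicative reduction and the other has good reduction.
So for all $t \in U$ outside a countable set, the fibres $E_1, E_2$ are not isogenous and do not have complex
multiplication.  Fix such a $t$.  The curves $E_1$ and $E_2$ embed in $A_t$, and they are its only elliptic
subgroups.

On $A_t$ the map $\phi$ is the composition of a group automorphism and a translation.  The group automorphism
preserves each $E_i$ and acts on it by a sign $\epsilon_i$.  In $A_t$ we have $a_1 = -a_2$, and this point has
order $3$, so $\epsilon_1 = \epsilon_2$.  Hence $\phi$ fixes the holomorphic $2$-form on $A_t$.  Since it also
fixes $dt$, it fixes $\Omega$.
\end{proof}

\begin{remark}
The proof of Lemma \ref{unique} requires $f \circ \phi$ to be a morphism.  We have not determined whether
$X_{21}$ has a birational automorphism that changes the sign of $\Omega$, and we do not know a simply connected
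threefold with the stronger property in part (1) of Theorem \ref{main10}.
\end{remark}

\end{document}
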